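\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\zhu}{Zhu}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vac}{\left|0\right>}

\title{Rational vertex algebras and the level two Zhu algebra}
\author{Claude}
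\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The known criteria which deduce rationality of a vertex algebra $V$ from semisimplicity of its Zhu algebras assume that the energy operator $H$ comes from a Virasoro element. We show that this element can be constructed instead. Let $V \neq \C$ be simple, with positive real conformal weights apart from that of the vacuum, and subject to a finiteness condition weaker than $C_2$-cofiniteness. We prove that if $V$ is rational, or only if $V_2 \neq 0$ and the level two Zhu algebra $\zhu_2(V)$ is semisimple, then $V$ has a Virasoro element with $L_0 = H$. For integer conformal weights it follows that $V$ is rational if and only if $V_2 \neq 0$ and $\zhu_2(V)$ is semisimple. In contrast with the case of vertex operator algebras, level zero does not suffice. We also prove the criterion by Zhu algebras of all levels for arbitrary twistings, with no Virasoro element and no finiteness condition, and we show that it fails if $V$ is not simple.
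\end{abstract}

\section{Introduction} \label{intro}

The Zhu algebra $\zhu_0(V)$ of a vertex operator algebra $V$ acts on the lowest graded piece of every positive energy $V$-module, and its irreducible modules classify those of $V$ \cite{Zhu}. If $V$ is rational then $\zhu_0(V)$ is finite dimensional and semisimple. The subject of this paper is the converse.

In \cite{DLM} Dong, Li, and Mason defined algebras $\zhu_p(V)$, which act on the pieces of degree at most $p$, and proved that $V$ is rational if all of them are finite dimensional and semisimple. Twisted versions were studied in \cite{DLM2} and \cite{DLM3}. De Sole and Kac \cite{DK} observed that the level zero theory needs only an energy operator $H$, whose eigenvalues need not be integers.

In \cite{vE} van Ekeren constructed the twisted algebras $\zhu_{p, \G}(V)$ of all levels in this generality, and proved that they are finite dimensional and semisimple if $V$ is $(\G, H)$-rational. The converse is stated there (Theorem 4.11) for $V$ with non-negative weights, under the hypothesis that $H = L_0$ for a Virasoro element of nonzero central charge. It uses infinitely many Zhu algebras.

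For simple vertex operator algebras, level zero is conjectured to be enough. McRae \cite{Mc2} proved this in the self-contragredient $C_2$-cofinite case, and Dong, Ren, Xu, and Zhu \cite{DRXZ} proved it in the unitary case. The recent theorems of Dong, Gao, Ren, and Zhu \cite{DGRZ} and of Gibney and Krashen \cite{GK} together establish it for all finitely strongly generated $V$ of CFT type. All these results start from a Virasoro element.

In the present paper we do not assume that a Virasoro element exists. Let $V \neq \C$ be a simple vertex algebra with energy operator $H$, and suppose $V$ is \emph{conical}, i.e., $V_0 = \C\vac$ and there are no negative weights. Suppose also that $V$ satisfies condition (F) of section \ref{prelim}, which holds for instance if $V$ is $C_2$-cofinite, or is quasi-lisse with integer weights. Our main result (Theorem \ref{main}) is that, for integer weights, the following are equivalent:
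\begin{itemize}
\item[(a)] $V$ is rational.
\item[(b)] $\zhu_p(V)$ is semisimple for all $p \in \Z_+$.
\item[(c)] $V_2 \neq 0$ and $\zhu_2(V)$ is semisimple.
\item[(d)] $V$ has a Virasoro element with $L_0 = H$, and $\zhu_0(V)$ is semisimple.
\end{itemize}
The passage from (d) to rationality is the theorem of \cite{DGRZ} and \cite{GK}. The main new step is the construction of the Virasoro element from (a) or from (c), and this works for arbitrary real weights (Theorem \ref{vir}). So, in the untwisted case and under (F), the Virasoro element assumed in \cite{vE} is already forced by the semisimplicity of the Zhu algebras.

The level in (c) cannot be lowered to zero. We exhibit a simple conical $C_2$-cofinite vertex algebra, with integer weights and $V_2 \neq 0$, which is not rational although $\zhu_0(V)$ is semisimple. Thus the level zero conjecture is false for general energy operators.

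We also prove (a) $\Leftrightarrow$ (b) for every simple conical $V$ and every twisting, without (F) and without a Virasoro element (Theorem \ref{alllevels}). Some hypothesis like simplicity is needed: section \ref{nonsimple} gives a counterexample to Theorem 4.11 of \cite{vE} as it is stated.

Three questions remain open here. We have not removed (F), and in particular we do not settle the level zero conjecture for vertex operator algebras that are not finitely strongly generated. We do not know whether level one suffices in (c). And for non-integer weights we do not prove that (c) or (d) implies (a).

\subsection{Outline of the paper}

Section \ref{prelim} fixes notation and section \ref{motivation} explains the idea of the construction. In section \ref{deform} we deform the relations which define $\zhu_0(V)$, and use trace functions to show that the vacuum functional deforms with them. In section \ref{virsec} we obtain the Virasoro element from this deformation. The rationality criteria are proved in section \ref{repnthry}, and the counterexamples are in section \ref{examples}. Appendix \ref{appcalc} contains the proof of a trace identity.

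\subsection{Basic definitions} \label{prelim}

We use the conventions of \cite{vE}, except that our vertex algebras are purely even and of countable dimension over $\C$. The translation operator is $T$. An \emph{energy operator} is a diagonalizable operator $H$ on $V$, with real eigenvalues, such that
\[
[H, Y(a, z)] = z\partial_z Y(a, z) + Y(Ha, z).
\]
Its eigenspaces are denoted $V_\D$. If $a$ has weight $\D_a$ we write $a_n = a_{(n+\D_a-1)}$. A \emph{Virasoro element} is a vector $\omega$ whose modes $L_n = \omega_{(n+1)}$ satisfy the Virasoro relations, with $L_{-1} = T$ and $L_0$ diagonalizable.

Let $\Z \subseteq \G \subseteq \R$ be a subgroup, and let $V$ be $\G/\Z$-graded compatibly with $H$. For $a$ homogeneous of degree $[\gamma_a]$ and weight $\D_a$ put $[\eps_a] = [\gamma_a] - [\D_a] \in \R/\Z$. These classes generate a subgroup $\overline{\G}/\Z$, and the vectors with $[\eps_a] = [0]$ span a subalgebra $V_\G$. A $(\G, H)$-twisted \emph{positive energy module} is a space $M = \oplus_{j \in \R_+} M_j$ with operators $a_n : M_j \to M_{j-n}$, for $n \in [\eps_a]$, such that $\vac_n = \delta_{n, 0}$ and
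\begin{align} \label{bor}
\begin{split}
&\sum_{j \in \Z_+} \binom{m+\D_a-1}{j} (a_{(n+j)}b)_{m+k} \\
&\qquad = \sum_{j \in \Z_+} (-1)^j \binom{n}{j} \left[ a_{m+n-j} b_{k+j-n} - (-1)^n b_{k-j} a_{m+j} \right]
\end{split}
\end{align}
for $m \in [\eps_a]$, $k \in [\eps_b]$, $n \in \Z$. We call $V$ \emph{$(\G, H)$-rational} if every such module is a direct sum of irreducible ones, and the irreducible ones are finite in number up to degree shifts and have finite dimensional graded pieces. In the untwisted case $\G = \Z$ we omit $\G$ from the notation and say \emph{rational}.

We shall use the following facts, in which $p \in \Z_+$.
\begin{itemize}
\item[(Z1)] The algebra $\zhu_{p, \G}(V)$ is a quotient of $V_\G$ and surjects onto the algebras of lower level. It acts by $a \mapsto a_0$ on $M_j$ for every $j \leq p$ \cite[sections 3 and 4.1]{vE}.

\item[(Z2)] Each $\zhu_{p, \G}(V)$-module $N$ is the degree $p$ piece of a positive energy module $L^p(N)$ which it generates. If $M$ is irreducible and $M_p \neq 0$, then $M_p$ is irreducible and $M \cong L^p(M_p)$ \cite[Proposition 4.2, Theorem 4.8]{vE}.

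\item[(Z3)] If $V$ is $(\G, H)$-rational then $\zhu_{p, \G}(V)$ is semisimple \cite[Proposition 4.9]{vE}.

\item[(Z4)] In any module, the submodule generated by a vector $x$ is spanned by the vectors $a_n x$ (\cite[Proposition 4.5.6]{LL}, \cite[Lemma 4.1]{vE}). So if $S \subseteq M_j$ is stable under all $a_0$, the submodule generated by $S$ meets $M_j$ in $S$.
\end{itemize}
A semisimple algebra of countable dimension over $\C$ is a finite product of matrix algebras, so finite dimensionality need not be assumed separately.

A simple conical $V$ is irreducible as a graded module over itself. Indeed, if $I$ is a proper graded submodule, then $\sum_k T^k I$ is an ideal with no component of weight $0$, so $I = 0$.

Now let $\G = \Z$. Then $V_\Z$ is the sum of the $V_\D$ with $\D \in \Z$. We call a pair $(a, b)$ of homogeneous vectors \emph{balanced} if $\D_a + \D_b \in \Z$.

\begin{defn}
Let $C(V) \subseteq V_\Z$ be spanned by the vectors $a_{(0)}b$ and $a_{(-2)}b$ with $a, b \in V_\Z$, and the vectors $a_{(-1)}b$ with $(a, b)$ balanced and $\D_a \notin \Z$. A conical vertex algebra satisfies \emph{condition} (F) if it is finitely strongly generated and $\dim V_\Z / C(V) < \infty$.
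\end{defn}

Since $a_{(-2)}b = (Ta)_{(-1)}b$, condition (F) follows from $C_2$-cofiniteness. For integer weights $V/C(V)$ is the quotient of the Poisson algebra $V/V_{(-2)}V$ by its brackets, so (F) also holds if $V$ is quasi-lisse \cite{AK}. By \cite[Theorem 1]{DGRZ} it holds for every simple, finitely strongly generated vertex operator algebra of CFT type with finite dimensional Zhu algebra.

\subsection{Motivation for the construction} \label{motivation}

In conformal field theory the energy-momentum field measures the response to a change of geometry. The algebra $\zhu_0(V)$ describes the punctured plane, with coordinate $w = e^z$. Replacing $e^z$ by $e^{tz}$ turns the plane into a cone. We shall differentiate the vacuum expectation value with respect to $t$ at $t = 1$, and then differentiate twice with respect to the position of the apex. The result behaves like the insertion of a Virasoro element at the apex.

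The difficulty is to show that the vacuum expectation value exists on the cone. For this we use trace functions. Their recursion relations, and the finite generation argument that goes with them, come from \cite{Zhu}; see \cite{DLMorbifold} for the twisted case and \cite{AK} for the quasi-lisse case. The idea of proving existence by counting trace functions is from \cite{DLMorbifold}. Without a Virasoro element the usual differential equations and modular invariance are not available, and we use instead the linear independence of modular forms of different weights. Functionals are also lifted along a deformation of Zhu's relations in \cite{DGRZ}, for a different purpose.

\section{Deformation of the Zhu algebra} \label{deform}

In this section and the next, $V$ is simple and conical, satisfies (F), and has semisimple Zhu algebra $A = \zhu_0(V)$. We write $\ell : V \to \C$ for the coefficient of the vacuum. Its restriction to $V_\Z$ is the character by which $A$ acts on $V_0$.

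\subsection{The exponential coordinate}

Put $w = e^z$. For a Laurent series $g(z)$ define
\[
Y[a, z] = Y(w^H a, w-1) \quad \text{and} \quad a \circ_g b = \res_z g(z) Y[a, z]b.
\]
If $g = z^n + (\text{higher terms})$, then $a \circ_g b$ is $a_{(n)}b$ plus vectors of lower weight. Let $\theta_a \in [0, 1)$ be the fractional part of $\D_a$, and put
\[
k_0(z) = \frac{w}{(w-1)^2}, \qquad k_\theta(z) = \frac{w^{1-\theta}}{w-1} \quad (0 < \theta < 1).
\]
For $\theta = \theta_a$ the substitution $x = w-1$ gives
\begin{align*}
a \circ_{k_\theta} b &= \res_x x^{-2} (1+x)^{\D_a} Y(a, x)b && \text{if $\theta = 0$}, \\
a \circ_{k_\theta} b &= \res_x x^{-1} (1+x)^{\lfloor \D_a \rfloor} Y(a, x)b && \text{if $\theta \neq 0$}, \\
a \circ_1 b &= \res_x (1+x)^{\D_a-1} Y(a, x)b.
\end{align*}
As $(a, b)$ runs over balanced pairs, the vectors in the first two lines span the kernel of $V_\Z \to A$. For $a, b \in V_\Z$ the third represents the commutator of $a$ and $b$ in $A$ \cite[sections 2.1 and 2.3]{vE}. Hence
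\begin{align} \label{cocenter}
A/[A, A] = V_\Z \big/ \left( \C\{a \circ_{k_{\theta_a}} b \mid (a, b) \text{ balanced}\} + \C\{a \circ_1 b \mid a, b \in V_\Z\} \right).
\end{align}

\subsection{Elliptic kernels}

Let $\tau$ lie in the upper half plane, write $q^n = e^{2\pi i n\tau}$, and let $\Lambda_\tau = 2\pi i(\Z + \tau\Z)$. For $|q| < |w| < |q|^{-1}$ put
\begin{align}
K_0(z, \tau) &= k_0(z) + \frac{1}{12} + \sum_{n=1}^\infty \frac{nq^n}{1-q^n}(w^n + w^{-n} - 2), \label{K0} \\
K_\theta(z, \tau) &= k_\theta(z) - \sum_{n > 0} \frac{q^n}{1-q^n} w^n + \sum_{n < 0} \frac{q^{-n}}{1-q^{-n}} w^n \qquad (0 < \theta < 1), \label{Ktheta}
\end{align}
where $n$ runs over $\Z - \theta$ in the second formula. Then $K_0$ is the Weierstrass function of $\Lambda_\tau$. The function $K_\theta$ equals $\sum_n w^n/(1-q^{-n})$ for $|w| > 1$, and $\sum_n q^{-n}w^n/(1-q^{-n})$ for $|w| < 1$. So it extends to a meromorphic function of $z$ with simple poles on $\Lambda_\tau$ and no others, with residue $1$ at $0$, and with
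\[
K_\theta(z + 2\pi i) = e^{-2\pi i\theta} K_\theta(z), \qquad K_\theta(z + 2\pi i\tau) = K_\theta(z).
\]
These properties determine $K_\theta$, because the difference of two such functions is entire and bounded, and has a nontrivial multiplier.

Write the Laurent expansions as
\[
K_0 = z^{-2} + \sum_{k \geq 4} G_{k, 0}(\tau) z^{k-2} \quad \text{and} \quad K_\theta = z^{-1} + \sum_{k \geq 1} G_{k, \theta}(\tau) z^{k-1}.
\]
Let $R$ be the algebra of functions of $\tau$ generated by all the $G_{k, \theta}$ with $0 \leq \theta < 1$. Give $G_{k, \theta}$ weight $k$, and let $R_k$ be the span of the monomials of weight $k$.

\begin{lemma} \label{direct}
The sum $R = \sum_k R_k$ is direct.
\end{lemma}

\begin{proof}
Let $c \in \Z$, $u = c\tau+1$, and $\tau' = \tau/u$. Then $u\Lambda_{\tau'} = \Lambda_\tau$, so $K_0(z, \tau') = u^2 K_0(uz, \tau)$. For $\theta \neq 0$ the function $uK_\theta(uz, \tau)$ has the properties which determine $K_\theta(z, \tau')$, so these are equal too. Therefore $F(\tau') = u^k F(\tau)$ for $F \in R_k$. If $\sum_k F_k = 0$ with $F_k \in R_k$, it follows that $\sum_k (c\tau+1)^k F_k(\tau) = 0$ for all $c \in \Z$. Hence every $F_k(\tau)$ is zero.
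\end{proof}

Let $\cO$ be the ring of formal series $\sum_{r \in \R_+} c_r q^r$ with finitely many terms of exponent below any given bound. It is a local ring. Expansion in $q$ embeds $R$ in $\cO$. Let $\rho_0 : R \to \C$ take the constant term, and let $\m$ be its kernel. The embedding extends to the localization $R_\m$.

\subsection{Deformation of the vacuum functional}

Let $\cH$ be the quotient of $R \otimes V_\Z$ by the $R$-submodule generated by the elements $a \circ_{K_{\theta_a}} b$, for $(a, b)$ balanced, and $a \circ_1 b$, for $a, b \in V_\Z$. The leading terms of these elements are the spanning vectors of $C(V)$. By (F) and induction on the weight, $\cH$ is a finitely generated $R$-module. By (\ref{cocenter}),
\[
\cH / \m\cH = A/[A, A].
\]

Let $N^1, \ldots, N^r$ be the irreducible $A$-modules, and let $M^i = L^0(N^i)$.

\begin{lemma}
The space $\oplus_{j \leq d} M^i_j$ is finite dimensional for every $d$.
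\end{lemma}

\begin{proof}
Fix finitely many strong generators of positive weight. Then $M^i$ is spanned by monomials $a^1_{n_1} \cdots a^s_{n_s} x$ in their modes, with $x \in N^i$. Call $\sum_j \D_{a^j}$ the size of such a monomial. A mode of a vector of weight $\D$ acts on any given vector as a finite sum of products of size at most $\D$. So, by the commutator formula, the factors of a monomial can be reordered modulo monomials of smaller size. Modes $a_n$ with $n \geq 0$ map $N^i$ into itself. By induction on the size, $M^i$ is spanned by the monomials with all $n_j < 0$. Only finitely many sequences of such modes raise the degree by at most $d$.
\end{proof}

We may therefore define $R$-linear maps
\[
Z_i : R \otimes V_\Z \to \cO, \qquad Z_i(a) = \sum_j q^j \tr_{M^i_j} a_0.
\]

\begin{lemma} \label{recursion}
Each $Z_i$ factors through $\cH$.
\end{lemma}

This is Zhu's recursion, in a form which allows real weights. The proof is in appendix \ref{appcalc}.

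\begin{prop} \label{free}
The $R_\m$-module $\cH_\m$ is free.
\end{prop}

\begin{proof}
Choose $e_1, \ldots, e_r \in V_\Z$ representing a rank one idempotent in each matrix factor of $A$. They give a basis of $A/[A, A]$, so they generate $\cH_\m$ by Nakayama's lemma. The matrix $(Z_i(e_j))$ has constant term the identity, so it is invertible over $\cO$. A relation $\sum_j F_j e_j = 0$ in $\cH_\m$ therefore forces each $F_j$ to vanish in $\cO$, and hence in $R_\m$.
\end{proof}

Let $D = \C[\eta]/(\eta^2)$ and $t = 1 + \eta$.

\begin{prop} \label{lift}
There is a linear functional $\varphi$ on $V$, vanishing on $V_\D$ for $\D \notin \Z$, such that $\la = \ell + \eta\varphi : V \to D$ satisfies
\begin{align} \label{liftrel}
\res_z k_{\theta_a}(tz)\, \la(Y[a, z]b) = 0
\end{align}
for all balanced pairs $(a, b)$.
\end{prop}

\begin{proof}
By Lemma \ref{direct} there is a ring homomorphism $\rho : R \to D$ equal to $t^k\rho_0$ on $R_k$. It lifts $\rho_0$, so it extends to $R_\m$. Applied to the coefficients of the kernels it gives
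\[
\rho(K_0) = t^2 \left( k_0(tz) + \tfrac{1}{12} \right) \quad \text{and} \quad \rho(K_\theta) = t\,k_\theta(tz) \quad (\theta \neq 0).
\]
By Proposition \ref{free} the $D$-module $D \otimes_\rho \cH$ is free, so the functional $\ell$ on its reduction $A/[A, A]$ lifts to a $D$-linear functional. Let $\la$ be the restriction of this lift to $V_\Z$, extended by zero. The defining relations of $\cH$ give (\ref{liftrel}), the term $\frac{1}{12}$ being absorbed by the relation $a \circ_1 b = 0$.
\end{proof}

\section{The Virasoro element} \label{virsec}

\subsection{A module of linear functionals}

The following construction is a variant of Li's regular representation \cite{Li}. We include the proof because we have no Virasoro element.

Let $\cR \subseteq V^*$ consist of the functionals $f$ with the following property. For each $a \in V$ there are integers $k, l$ such that, for all $b \in V$, the series $(1+x)^k f(Y(a, x)b)$ is a Laurent polynomial in $x$ of degree at most $l$. Thus $f(Y(a, w-1)b)$ is the expansion at $w = 1$ of a rational function $F^f_{a, b}(w)$ with poles only at $0$, $1$, and $\infty$, and the orders of the poles at $0$ and $\infty$ are bounded independently of $b$. Define $Y(a, w)f \in V^*((w))$ by letting $(Y(a, w)f)(b)$ be the expansion of $F^f_{a, b}$ at $w = 0$. Also define operators on $V^*$ by
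\[
(Tf)(b) = -f(Tb) \quad \text{and} \quad (Hf)(b) = -f((T+H)b).
\]
They satisfy $[H, T] = T$.

\begin{lemma} \label{regular}
The space $\cR$ is a $V$-module, stable under $T$ and $H$, on which
\[
[T, Y(a, w)] = \partial_w Y(a, w) \quad \text{and} \quad [H, a_n] = -na_n.
\]
\end{lemma}

\begin{proof}
Fix $f \in \cR$ and $a^1, a^2 \in V$. Let $k_i, l_i$ be the integers attached to $a^i$, and let $s$ be an order of locality of the pair. For $b \in V$ the series
\[
\Pi = (x_1-x_2)^s (1+x_1)^{k_1} (1+x_2)^{k_2} f(Y(a^1, x_1)Y(a^2, x_2)b)
\]
is unchanged if the two fields are interchanged. In the order written, the powers of $x_2$ are bounded below and those of $x_1$ are at most $l_1+s$. The other order gives the same statement with the indices exchanged. So $\Pi$ is a Laurent polynomial. Put $w_i = 1+x_i$ and
\[
F(w_1, w_2) = (w_1-w_2)^{-s} w_1^{-k_1} w_2^{-k_2}\, \Pi.
\]

The coefficients of the expansion of $F$ in powers of $x_1$ are the functions $F^f_{a^2, u}(w_2)$, where $u$ runs over the coefficients of $Y(a^1, x_1)b$. Hence, for $f' = a^2_{(n)}f$, the series $f'(Y(a^1, x_1)b)$ is the expansion at $w_1 = 1$ of $\res_{w_2=0} w_2^n F(w_1, w_2)$. This is a rational function of $w_1$ with poles only at $0$, $1$, and $\infty$, and its orders at $0$ and $\infty$ are bounded independently of $b$. Therefore $f' \in \cR$, and $(Y(a^1, w_1)Y(a^2, w_2)f)(b)$ is the expansion of $F$ in the domain $|w_2| < |w_1| < 1$.

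The product in the opposite order is likewise the expansion in $|w_1| < |w_2| < 1$. By associativity in $V$, the series $(Y(Y(a^1, y)a^2, w_2)f)(b)$ is obtained by expanding $F(w_2+y, w_2)$ first in $y$ and then at $w_2 = 0$. The Borcherds identity follows from the residue theorem in $w_1$. The vacuum axiom is clear.

Finally, commuting $T$ and $T+H$ past $Y(a, x)$ in $V$ gives
\[
F^{Tf}_{a, b} = -\partial_w F^f_{a, b} - F^f_{a, Tb} \quad \text{and} \quad
F^{Hf}_{a, b} = -(w\partial_w + \D_a) F^f_{a, b} - F^f_{a, (T+H)b}.
\]
These formulas prove the remaining assertions.
\end{proof}

For homogeneous $a, b$ the function $F^\ell_{a, b}$ is a multiple of $(w-1)^{-\D_a-\D_b}$, and it is zero unless $(a, b)$ is balanced. So $\ell \in \cR$ and $a_{(n)}\ell = 0$ for $n \geq 0$. Also $T\ell = H\ell = 0$. It follows that $a \mapsto a_{(-1)}\ell$ is a homomorphism of modules $V \to \cR$ \cite[section 4.7]{LL}, and that it commutes with $T$ and $H$. It is injective because $V$ is simple. We use it to regard $V$ as a submodule of $\cR$, with $\vac = \ell$.

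\subsection{The vector $\Omega$}

The functional $\varphi$ of Proposition \ref{lift} need not lie in $\cR$, because its two-point functions contain a logarithm.

\begin{lemma} \label{log}
We have $H\varphi = 0$. For homogeneous $a$ and any $b \in V$,
\[
\varphi(Y(a, w-1)b) = P_{a, b}(w) \log w + Q_{a, b}(w)
\]
as series in $w-1$, where $P_{a, b} = (w\partial_w + \D_a)F^\ell_{a, b}$ and $Q_{a, b} \in w^{-\lfloor \D_a \rfloor} \C[(w-1)^{-1}]$.
\end{lemma}

\begin{proof}
We have $Y[a, z]\vac = a + z(T+H)a + \cdots$, and $k_0(z)$ is $z^{-2}$ plus a power series. So (\ref{liftrel}) with $b = \vac$ shows that $\la((T+H)a) = 0$ for $a \in V_\Z$. This gives $H\varphi = 0$.

For the second claim we may take $(a, b)$ balanced, since otherwise it holds with $Q_{a, b} = 0$. Put $\theta = \theta_a$ and $S(z) = \la(Y[a, z]b) \in D((z))$. Replacing $a$ by $(T+H)a$ differentiates $Y[a, z]$. So (\ref{liftrel}) implies $\res_z g(z)S(z) = 0$ for every derivative $g$ of $k_\theta(tz)$.

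Put $x = e^{tz}-1$, so that $\partial_z = t(1+x)\partial_x$. The derivatives of $k_\theta(tz)$ span the same $D$-module as the series $(1+x)^{1-\theta}x^{-m}$, where $m \geq 1$ if $\theta \neq 0$, and $m \geq 2$ if $\theta = 0$. Hence $\res_x x^{-m}(1+x)^{-\theta}S = 0$ for these $m$. In both cases $(1+x)^{-\theta}S$ is a polynomial in $x^{-1}$, say
\[
S(z) = e^{\theta tz} \sum_{m \geq 0} (c_m + \eta d_m)(e^{tz}-1)^{-m}.
\]
At $\eta = 0$ this is $\ell(Y[a, z]b) = w^{\D_a}F^\ell_{a, b}(w)$. Comparing coefficients of $\eta$ gives
\[
w^{\D_a}\varphi(Y(a, w-1)b) = z\partial_z \left( w^{\D_a}F^\ell_{a, b}(w) \right) + w^\theta \sum_{m \geq 0} d_m (w-1)^{-m}.
\]
Since $z\partial_z = (\log w)\,w\partial_w$, the claim follows on dividing by $w^{\D_a}$.
\end{proof}

Two translations remove the logarithm.

\begin{prop} \label{omega}
The functional $\Omega = -T^2\varphi$ lies in $\cR$. It satisfies $H\Omega = 2\Omega$, and $a_n\Omega = 0$ for $n > 2$. For all $a \in V$,
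\begin{align} \label{key}
[w^{-1}] : e^{-wT}Y(a, w)\Omega = -Ta \quad \text{and} \quad [w^{-2}] : e^{-wT}Y(a, w)\Omega = Ha,
\end{align}
where $[w^m] :$ denotes the coefficient of $w^m$.
\end{prop}

\begin{proof}
That $H\Omega = 2\Omega$ follows from $H\varphi = 0$ and $[H, T] = T$.

Fix a homogeneous $a$, and regard $F^\ell_{a, b}$, $P_{a, b}$, and $Q_{a, b}$ as families of functions depending linearly on $b$. On such families define $(\cD X)_b = \partial_w X_b + X_{Tb}$. Since $TY(a, x)b = \partial_x Y(a, x)b + Y(a, x)Tb$, Lemma \ref{log} gives
\[
\Omega(Y(a, w-1)b) = -\cD^2(P\log w + Q)_b.
\]
From $T\ell = 0$ we get $\cD F^\ell = 0$, and hence $\cD P = \partial_w F^\ell$ and $\cD^2 P = 0$. So the logarithm drops out, leaving
\begin{align} \label{FOmega}
F^\Omega = w^{-2}P - 2w^{-1}\partial_w F^\ell - \cD^2 Q.
\end{align}
For every $b$ this is a rational function which is bounded at $\infty$ and has a pole of order at most $\lfloor \D_a \rfloor + 2$ at $0$. Thus $\Omega \in \cR$, and $a_n\Omega = 0$ for $n \geq 3 - \theta_a$. As $n \in \Z - \theta_a$, this covers all $n > 2$.

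Now expand (\ref{FOmega}) at $w = 0$. Each family becomes an element of $V^*((w))$, and $\cD$ becomes $\partial_w - T$. The family $F^\ell$ becomes $Y(a, w)\ell = e^{wT}a$, and so $P$ becomes $e^{wT}(wTa + Ha)$. Using $e^{-wT}\cD = \partial_w e^{-wT}$ we obtain
\[
e^{-wT}Y(a, w)\Omega = w^{-2}Ha - w^{-1}Ta - \partial_w^2 \left( e^{-wT}Q \right).
\]
The second derivative of a Laurent series has no terms in $w^{-1}$ or $w^{-2}$. This proves (\ref{key}).
\end{proof}

\subsection{Projection to $V$}

\begin{thm} \label{vir}
Let $V$ be a simple conical vertex algebra, with real conformal weights, which satisfies (F). Suppose either that $V$ is rational, or that $V_2 \neq 0$ and $\zhu_2(V)$ is semisimple. Then $V$ has a Virasoro element with $L_0 = H$.
\end{thm}

\begin{proof}
In both cases $A = \zhu_0(V)$ is semisimple, by (Z3) or (Z1), so the results above apply. Let $N \subseteq \cR$ be the submodule generated by $\ell$ and the vectors $T^k\Omega$, $k \in \Z_+$. It is stable under $T$, and it is graded by the eigenvalues of $H$. The commutator $[T, a_n]$ is a multiple of $a_{n-1}$, so induction on $k$ shows that $a_n T^k\Omega = 0$ for $n > k+2$. By (Z4), $N$ has no pieces of negative degree. So it is a positive energy module containing $V$.

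Write $N_0 = V_0 \oplus B$ as an $A$-module. Let $N'$ be the largest graded submodule of $N$ with $N'_0 \subseteq B$. Then $N'_0 = B$ by (Z4), and $N' \cap V = 0$ because $V$ is irreducible. The space $N' + TN'$ is a graded submodule with the same degree $0$ piece as $N'$, so $TN' \subseteq N'$. Thus $T$ acts on $\overline{N} = N/N'$, and $V$ embeds in $\overline{N}$. By the maximality of $N'$, every nonzero graded submodule of $\overline{N}$ meets $\overline{N}_0 = V_0$, and so contains $V$.

We claim that $\overline{N}_2 = V_2$. If $V$ is rational then $\overline{N} = V$ by complete reducibility. In the other case write $\overline{N}_2 = V_2 \oplus B'$ as a $\zhu_2(V)$-module. If $B' \neq 0$ then the submodule generated by $B'$ contains $V$. Its degree $2$ piece is $B'$ by (Z4), which contradicts $V_2 \neq 0$. This proves the claim.

The image of $\Omega$ in $\overline{N}$ is therefore a vector $\omega \in V_2$, and (\ref{key}) holds in $V$ with $\omega$ in place of $\Omega$. By skew-symmetry $e^{-wT}Y(a, w)\omega = Y(\omega, -w)a$. Hence
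\[
\omega_{(0)} = T \quad \text{and} \quad \omega_{(1)} = H.
\]
The Virasoro relations follow as in \cite[section 2.2]{DGRZ}. Since $V$ is conical, $\omega_{(3)}\omega$ is a multiple of $\vac$ and $\omega_{(n)}\omega = 0$ for $n \geq 4$. Skew-symmetry gives $2\omega_{(2)}\omega = T\omega_{(3)}\omega = 0$. Together with $\omega_{(0)}\omega = T\omega$ and $\omega_{(1)}\omega = 2\omega$, these are the required products.
\end{proof}

\section{Representation theory} \label{repnthry}

\subsection{The criterion by all levels}

Here $\G$ is arbitrary and we do not assume (F). The following lemma takes the place of the argument with $L_{-1}$ used in \cite{DLM} and \cite{vE}.

\begin{lemma} \label{support}
Let $V \neq \C$ be simple and conical. Let $M$ be a $(\G, H)$-twisted positive energy module with $M_d \neq 0$, and let $s \in \overline{\G}/\Z$. Then $M_{d+m} \neq 0$ for all sufficiently large $m \in s$.
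\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of classes $s$ for which the conclusion holds for all $M$ and $d$. It is closed under addition.

Let $a \neq 0$ be homogeneous of positive weight. Since $V$ is irreducible, (Z4) gives a homogeneous $b$ with $b_{(n)}a = \vac$ for some $n$. Then $b$ has positive weight and $[\eps_b] = -[\eps_a]$. Also $n = \D_a + \D_b - 1 \geq 0$, and $b_{(j)}a = 0$ for $j > n$. For $0 \neq x \in M_d$ and $m \in [\eps_b]$ with $m > d$, the commutator formula gives
\[
b_m a_{-m} x = \sum_{j=0}^n \binom{m+\D_b-1}{j} (b_{(j)}a)_0 x.
\]
The right hand side is a polynomial in $m$ with leading coefficient $x/n!$. Hence $a_{-m}x \neq 0$ for large $m$, and $-[\eps_a] \in \Sigma$. The same argument applied to $b$ gives $[\eps_a] \in \Sigma$. So $\Sigma$ contains $\overline{\G}/\Z$.
\end{proof}

\begin{thm} \label{alllevels}
A simple conical $\G/\Z$-graded vertex algebra $V$ is $(\G, H)$-rational if and only if $\zhu_{p, \G}(V)$ is semisimple for all $p \in \Z_+$.
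\end{thm}

\begin{proof}
One direction is (Z3), and the case $V = \C$ is trivial. Suppose $V \neq \C$ and all the Zhu algebras are semisimple. By (Z1), each graded piece of a positive energy module is a sum of subspaces irreducible under the modes $a_0$. To prove complete reducibility it suffices to show that such a subspace $S$, of degree $d$ say, generates an irreducible module $M$.

We have $M_d = S$ by (Z4). Let $K$ be the largest graded submodule of $M$ with $K_d = 0$. It contains every proper graded submodule. Suppose $K \neq 0$. All degrees in $M$ lie in $d + \overline{\G}$, so Lemma \ref{support} gives a degree $e$ with $K_e \neq 0$ and $(M/K)_e \neq 0$. Write $M_e = K_e \oplus B$ with $B$ stable under the modes $a_0$. Since $B \not\subseteq K$, it generates $M$. Then $M_e = B$ by (Z4), a contradiction. So $M$ is irreducible.

Now let $L$ be any irreducible module and let $p \in \Z_+$. Applying (Z2) after raising degrees by $p-j$, we see that each nonzero $L_j$ with $j \leq p$ is an irreducible $\zhu_{p, \G}(V)$-module. So it is finite dimensional. If $L_j \cong L_{j'}$, then by (Z2) the shifts of $L$ by $p-j$ and $p-j'$ are isomorphic, and comparing the infima of their degrees gives $j = j'$. Thus only finitely many $L_j$ with $j \leq p$ are nonzero, and $L$ has a lowest degree. By (Z2), $L$ is a shift of $L^0(N)$ for one of the finitely many irreducible $\zhu_{0, \G}(V)$-modules $N$.
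\end{proof}

\subsection{The criterion by level two}

We need two recent theorems. Let $V$ be a simple, finitely strongly generated vertex operator algebra of CFT type.
\begin{itemize}
\item If $\zhu_0(V)$ is finite dimensional then $V$ is $C_2$-cofinite \cite[Theorem 1]{DGRZ}.

\item If $\zhu_0(V)$ is finite dimensional and semisimple, and every irreducible $\Z_+$-graded module is $C_1$-cofinite, then every $\Z_+$-graded module is completely reducible \cite[Theorem 1.1]{GK}.
\end{itemize}

\begin{thm} \label{main}
Let $V \neq \C$ be a simple conical vertex algebra which satisfies (F). Consider the conditions:
\begin{itemize}
\item[(a)] $V$ is rational.
\item[(b)] $\zhu_p(V)$ is semisimple for all $p \in \Z_+$.
\item[(c)] $V_2 \neq 0$ and $\zhu_2(V)$ is semisimple.
\item[(d)] $V$ has a Virasoro element with $L_0 = H$, and $\zhu_0(V)$ is semisimple.
\end{itemize}
Then (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d). If the conformal weights are integers then all four conditions are equivalent, and they imply that $V$ is $C_2$-cofinite.
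\end{thm}

\begin{proof}
Theorem \ref{alllevels} gives (a) $\Leftrightarrow$ (b). If these hold then Theorem \ref{vir} gives a Virasoro element in $V_2$. It is nonzero because $H \neq 0$, so (c) holds. The implication (c) $\Rightarrow$ (d) follows from Theorem \ref{vir} and (Z1).

Suppose that the weights are integers and (d) holds. Then $V$ is a simple, finitely strongly generated vertex operator algebra of CFT type. By the first theorem quoted it is $C_2$-cofinite. Its irreducible modules are then $C_2$-cofinite \cite{ABD}, and hence $C_1$-cofinite. By the second theorem every $\Z_+$-graded module is completely reducible. This implies (b) by \cite[Theorem 4.10]{DLM}.
\end{proof}

\section{Examples} \label{examples}

\subsection{Level zero does not suffice}

Let $F$ be the vertex superalgebra of symplectic fermions. It is generated by odd fields $\psi^\pm$ of $L_0$-weight $1$, whose only nonzero brackets are $[\psi^+_{(m)}, \psi^-_{(n)}] = m\delta_{m, -n}$. Its even part $V = F_{\bar{0}}$ is simple and $C_2$-cofinite \cite{Abe}. Let $J$ be the derivation of $F$ with $J\psi^\pm = \pm\psi^\pm$. We give $V$ the energy operator
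\[
H = L_0 + J,
\]
for which $\psi^+$ has weight $2$ and $\psi^-$ has weight $0$. The weight $0$ subspace of $F$ is spanned by $\vac$ and $\psi^-$. So $V$ is conical with integer weights, and $V_2$ contains $\psi^+_{(-1)}\psi^- \neq 0$.

\begin{prop}
For this energy operator $\zhu_0(V)$ is semisimple, but $V$ is not rational.
\end{prop}

\begin{proof}
We first describe the modules without reference to $H$. By $C_2$-cofiniteness every $V$-module is a sum of finite length modules \cite{Mi}, \cite{Hu}. By \cite{Mc1}, taking even parts identifies the finite length $V$-modules with the direct sums of untwisted and parity-twisted $F$-supermodules of finite length. The twisted ones are sums of Fock modules. The untwisted ones have the form $X \otimes F$, where $X$ is a supermodule over the exterior algebra $E$ on $\psi^\pm_{(0)}$. So there are four indecomposable projective $V$-modules. Two are irreducible, and come from the twisted Fock module. The other two are the even and odd parts of $E \otimes F$, each of which has length four and a simple socle.

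All four can be graded by letting $\psi^\pm_{(n)}$ raise the degree by $-n \pm 1$, and the degrees are bounded below. In particular $V$ is not rational. Let $P$ be the even or odd part of $E \otimes F$, with any shift of its grading. Both $F_{\bar{0}}$ and $F_{\bar{1}}$ have lowest $H$-weight $0$. So the lowest degrees of the composition factors of $P$ are
\[
d, \quad d+1, \quad d-1, \quad d
\]
for some $d \in \R$, the last factor being the socle.

Let $M$ be a positive energy module. It is a sum of homomorphic images of the four projectives. These are graded and finitely generated, so the homomorphisms may be taken homogeneous. It therefore suffices to show that the degree $0$ piece of a graded quotient of $P$ with no negative degrees is irreducible or zero. By (Z2), its length is the number of composition factors of the quotient with lowest degree $0$. If $d > 0$, only the factor with lowest degree $d-1$ can contribute. If $d \leq 0$, the quotient is proper, so the socle is killed, and the other three factors have distinct lowest degrees. In both cases the length is at most one.

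Thus $M_0$ is semisimple for every $M$. By (Z2) every $\zhu_0(V)$-module is semisimple.
\end{proof}

\subsection{Simplicity is needed} \label{nonsimple}

Let $U$ be the lattice vertex algebra of $\sqrt{2}\,\Z$, and let $W$ be its irreducible module with weights in $\frac{1}{4} + \Z_+$. Make $V = U \oplus W$ into a vertex algebra by letting $W$ act on $U$ through skew-symmetry, and on $W$ by zero. Then $V$ is conical and $C_2$-cofinite, and it has a Virasoro element of central charge $1$.

Take $\G = \Z$. Then $V_\Z = U$, and a balanced pair of nonzero vectors lies in $U$. So the Zhu algebras of $V$ of all levels, including the non-integer levels of \cite{vE}, coincide with those of $U$. They are finite dimensional and semisimple because $U$ is rational. But $V$ is not rational, since $W$ is a submodule of $V$ with no graded complement.

Hence Theorem 4.11 of \cite{vE} requires an additional hypothesis. The conclusion of Lemma \ref{support} fails here: the modules $V/W$ and $W$ have no degree in common, so no single graded piece detects the extension.

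\subsection{Twisted rationality gives no Virasoro element}

Let $V$ be the simple vertex algebra freely generated by a field $a$ of weight $2$ with
\[
[a_m, a_n] = (m^3 - m)\delta_{m, -n}.
\]
Grade it by $\G/\Z$, where $\G = \frac{1}{2}\Z$, using the automorphism $a \mapsto -a$. In a twisted module $m$ runs over $\frac{1}{2} + \Z$, where $m^3 - m$ never vanishes. So every twisted positive energy module is a direct sum of Fock modules, and $V$ is $(\G, H)$-rational. However $V_2 = \C a$ and $a_{(0)} = 0$, so there is no Virasoro element with $L_0 = H$. Theorem \ref{vir} is therefore special to the untwisted case, whereas Theorem \ref{alllevels} applies to this example.

\appendix
\section{\texorpdfstring{Proof of Lemma \ref{recursion}}{Proof of the trace identity}} \label{appcalc}

Fix $i$ and write $Z = Z_i$. For an operator $X$ of degree $0$ put $\langle X \rangle = \sum_j q^j \tr_{M^i_j} X$. Let $(a, b)$ be balanced and let $\theta = \theta_a$. Below, $n$ runs over $\Z - \theta$, and all infinite sums converge $q$-adically.

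The commutator formula, which is a special case of (\ref{bor}), reads
\[
[a_n, b_{-n}] = (a \circ_{w^n} b)_0.
\]
Put $C_n = Z(a \circ_{w^n} b)$. If $\theta = 0$ then $C_0$ is the trace of a commutator of operators of degree $0$. Hence $Z(a \circ_1 b) = 0$.

Cyclicity of the trace gives $\langle b_{-n}a_n \rangle = q^n \langle a_n b_{-n} \rangle$. Since $C_n = \langle a_n b_{-n} \rangle - \langle b_{-n}a_n \rangle$, we find
\begin{align} \label{cyc}
\langle b_{-n}a_n \rangle = \frac{q^n}{1-q^n} C_n \quad (n > 0), \qquad
\langle a_n b_{-n} \rangle = -\frac{q^{-n}}{1-q^{-n}} C_n \quad (n < 0).
\end{align}

Suppose $\theta \neq 0$. Taking $(m, k, n) = (1-\theta, \theta-1, -1)$ in (\ref{bor}) gives
\[
(a \circ_{k_\theta} b)_0 = \sum_{n < 0} a_n b_{-n} + \sum_{n > 0} b_{-n}a_n.
\]
By (\ref{cyc}),
\[
Z(a \circ_{k_\theta} b) = \sum_{n > 0} \frac{q^n}{1-q^n} C_n - \sum_{n < 0} \frac{q^{-n}}{1-q^{-n}} C_n.
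\]
In view of (\ref{Ktheta}) this says that $Z(a \circ_{K_\theta} b) = 0$.

Suppose $\theta = 0$. Taking $(m, k, n) = (1, -1, -2)$ in (\ref{bor}) gives
\[
(a \circ_{k_0} b)_0 = \sum_{n > 0} n \left( a_{-n}b_n - b_{-n}a_n \right).
\]
By (\ref{cyc}),
\[
Z(a \circ_{k_0} b) = -\sum_{n > 0} \frac{nq^n}{1-q^n} (C_n + C_{-n}).
\]
In view of (\ref{K0}) and $C_0 = 0$, this says that $Z(a \circ_{K_0} b) = 0$. So $Z$ vanishes on all the defining relations of $\cH$. \qed

\end{document}
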